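\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lev}{{\rm Lev}}
\newcommand{\ITP}{{\rm ITP}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Coll}{{\rm Coll}}
\newcommand{\force}{\Vdash}
\newcommand{\restr}{\upharpoonright}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Super Tree Property for Small Cardinals]{A Short Proof of the Super Tree Property for Small Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E55, 03E35}
\keywords{tree property, supercompact cardinals, forcing.}

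\begin{abstract}
Fontanella and Unger showed, from infinitely many supercompact cardinals, that $(\aleph_n,\mu)$-\ITP{} can hold simultaneously for all $n\geq 2$ and all $\mu\geq\aleph_n$. We give a short proof of this theorem from the same hypothesis, using an iteration of Cohen forcings and Levy collapses.
\end{abstract}

\maketitle

\section{Introduction}

Several large cardinal notions amount to inaccessibility together with a combinatorial principle that also makes sense at successor cardinals. For weak compactness this principle is the tree property. For supercompactness, by a theorem of Magidor \cite{Magidor}, it is the \emph{super tree property} \ITP, whose definition we recall in \S\ref{sec:itp}. One would like to know how many small cardinals can satisfy such a principle at the same time.

Mitchell \cite{Mitchell} obtained the tree property at $\aleph_2$, Abraham \cite{Abraham} at $\aleph_2$ and $\aleph_3$ together, and Cummings and Foreman \cite{CF} at all $\aleph_n$ with $n\geq 2$. Weiss \cite{Weiss} obtained the super tree property at any single one of these cardinals. Fontanella \cite{Fontanella} and, independently, Unger \cite{UngerCF} then proved that it holds at all of them in the model of Cummings and Foreman. Adkisson \cite{Adkisson} proved the same for Neeman's model \cite{Neeman}. We give a new proof of the consistency theorem of Fontanella and Unger. Our model is not that of Cummings and Foreman, but it is built from the same hypothesis and it also satisfies $2^{\aleph_n}=\aleph_{n+2}$ for all $n$.

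The constructions of \cite{CF} and \cite{Neeman} have three components: Cohen sets, collapses, and an iteration of posets guessed by a Laver function, which anticipates the later stages. We dispense with the third one. Each of our collapses is computed in the whole extension built before it, so a single collapse can absorb the closed part of all the later stages. Thus every iterand is a set of sequences ordered by extension, and all the structure theory we need comes from taking unions of names coordinate by coordinate. The entire tail of the iteration is handled by one term forcing and one master condition, and the branch is brought back to the model by three applications of preservation theorems. For comparison, \cite{Fontanella} uses four auxiliary extensions and ten such applications, on top of the analysis in \cite{CF}. We quote only standard facts about forcing and elementary embeddings, which are listed in \S\ref{sec:prelim}.

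Most of the individual tools are known. Interleaving Cohen sets with collapses is Mitchell's idea, and iterations with mixed support of this kind are studied by Krueger \cite{Krueger}. Taking the Cohen forcings from an earlier model and covering the iteration by a product come from \cite{Abraham} and \cite{CF}. Lemma \ref{expand} is the counterpart of results in \cite{CF}, and the plan of lifting an embedding and then pulling back a branch is that of \cite{Fontanella} and \cite{UngerCF}. Absorption into a collapse is classical; see \cite{Cummings}. What we contribute is the iteration and the short analysis that it permits.

After the preliminaries of \S\ref{sec:prelim} and \S\ref{sec:itp}, we prove two known preservation theorems in \S\ref{sec:pres}. The iteration is defined in \S\ref{sec:iteration}, its term forcing is studied in \S\ref{sec:term}, and the resulting model is expanded in \S\ref{sec:expand}. The theorem is proved in \S\ref{sec:final}.

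\section{Preliminaries and Notation}\label{sec:prelim}

Forcing notions are preorders with a weakest element, and $p\leq q$ means that $p$ is stronger. When comparing posets, we identify conditions that extend each other. A poset is \emph{$\rho$-closed} (\emph{$\rho$-directed closed}) if decreasing sequences of length less than $\rho$ (directed sets of size less than $\rho$) have lower bounds. It is \emph{separative} if, whenever $p\not\leq q$, some extension of $p$ is incompatible with $q$. In a separative poset, a condition that forces $q$ into the generic filter extends $q$.

An order preserving map $\pi:\bQ\to\bP$ that preserves the weakest element is a \emph{projection} if for all $p\leq\pi(q)$ there is $q'\leq q$ with $\pi(q')\leq p$. In that case the image of a $\bQ$-generic filter generates a $\bP$-generic filter. Conversely, if $G$ is $\bP$-generic over $V$ and $K$ is generic over $V[G]$ for the \emph{quotient} $\{q\in\bQ;\ \pi(q)\in G\}$, then $K$ is $\bQ$-generic over $V$ and $V[G][K]=V[K]$.

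We let $\Coll(\rho,\lambda)$ be the set ${}^{<\rho}\lambda$ ordered by reverse inclusion. For a set of ordinals $I$, we let $\Add(\rho,I)$ be the product of copies of $\Coll(\rho,2)$ indexed by $I$, with supports of size less than $\rho$.

Let $V\subseteq M$ be models of ZFC with the same ordinals and let $\rho$ be regular in $V$. The pair $(V,M)$ has \emph{$\rho$-covering} if each set of ordinals of size less than $\rho$ in $M$ is contained in a set of size less than $\rho$ in $V$. Then $\rho$ is regular in $M$. For uncountable $\rho$, extensions by $\rho$-c.c.\ posets have $\rho$-covering. The next three lemmas are quoted from the literature.

\begin{lemma}[Easton; see {\cite[Chapter 15]{Jech}}]\label{easton}
Let $\rho$ be regular and uncountable, let $\bP$ be $\rho$-c.c.\ and let $\bQ$ be $\rho$-closed. If $G\times H$ is $\bP\times\bQ$-generic, then every sequence of fewer than $\rho$ ordinals in $V[G\times H]$ lies in $V[G]$.
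\end{lemma}

\begin{lemma}[Absorption; see {\cite[\S 14]{Cummings}}]\label{absorb}
Let $\rho$ be regular, let $\lambda^{<\rho}=\lambda\geq\rho$, and let $\bU$ be separative and $\rho$-closed with $|\bU|\leq\lambda$. Then $\bU\times\Coll(\rho,\lambda)$ and $\Coll(\rho,\lambda)$ have isomorphic Boolean completions.
\end{lemma}

\begin{lemma}[Laver \cite{Laver}]\label{laver}
For each supercompact $\kappa$ there is a function $L:\kappa\to V_\kappa$ with the following property. For each cardinal $\lambda\geq\kappa$, some elementary $j:V\to N$ with critical point $\kappa$ satisfies $j(\kappa)>\lambda$, ${}^\lambda N\subseteq N$ and $j(L)(\kappa)=\lambda$.
\end{lemma}

We also use two basic facts from \cite{Cummings}. An elementary $j:V\to N$ lifts to $j:V[G]\to N[H]$ whenever $G$ is $\bP$-generic over $V$, $H$ is $j(\bP)$-generic over $N$ and $j[G]\subseteq H$. If ${}^\lambda N\subseteq N$ and $G$ is generic over $V$ for a poset in $N$ of size at most $\lambda$, then $N[G]$ is closed under $\lambda$-sequences in $V[G]$.

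All our chain conditions come from one standard argument.

\begin{lemma}\label{cc}
In $V$, let $\nu<\rho$ be regular and let $\bP$ be a poset of functions whose domains are sets of fewer than $\nu$ ordinals. Assume that:
\begin{enumerate}
\item conditions that agree on their common domain are compatible;
\item if $|y|<\rho$, then $|\{p\restr y;\ p\in\bP\}|<\rho$.
\end{enumerate}
If $(V,M)$ has $\rho$-covering and $\nu$ is a cardinal in $M$, then $\bP$ is $\rho$-c.c.\ in $M$.
\end{lemma}

\begin{proof}
Let $A\in M$ be an antichain. Using (2) and covering, choose in $M$ an increasing sequence $\langle y_i;\ i<\nu\rangle$ of sets of ordinals from $V$, and sets $A_i\subseteq A$, all of size less than $\rho$, such that
$$\{p\restr y_i;\ p\in A_i\}=\{p\restr y_i;\ p\in A\}\quad\textrm{and}\quad \bigcup_{p\in A_i}\dom(p)\subseteq y_{i+1}.$$
Let $p\in A$. As $|\dom(p)|<\nu$, there is $i$ with $\dom(p)\cap y_{i+1}\subseteq y_i$. Take $p'\in A_i$ with $p'\restr y_i=p\restr y_i$. The common domain of $p$ and $p'$ is contained in $y_i$, so they are compatible and hence equal. Thus $A=\bigcup_{i<\nu}A_i$ has size less than $\rho$.
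\end{proof}

\section{The Super Tree Property}\label{sec:itp}

We use the formulation of \cite{Fontanella}. Let $\kappa\geq\aleph_2$ be regular and let $\mu\geq\kappa$.

\begin{definition}
A \emph{$(\kappa,\mu)$-tree} is a family $F$ of functions $f:x\to 2$, with $x\in[\mu]^{<\kappa}$, which is closed under restrictions and whose levels $\lev_x:=\{f\in F;\ \dom(f)=x\}$ satisfy $0<|\lev_x|<\kappa$ for all $x\in[\mu]^{<\kappa}$. A \emph{cofinal branch} is a function $b:\mu\to2$ with $b\restr x\in\lev_x$ for all such $x$. A \emph{level sequence} is a function $D$ that picks $D(x)\in\lev_x$ for each $x$. A cofinal branch $b$ is \emph{ineffable} for $D$ if $b\restr x=D(x)$ for stationarily many $x\in[\mu]^{<\kappa}$.
\end{definition}

\begin{definition}
The principle $(\kappa,\mu)$-\ITP{} says that each level sequence of each $(\kappa,\mu)$-tree has an ineffable branch. The cardinal $\kappa$ has the \emph{super tree property} if this holds for all $\mu\geq\kappa$.
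\end{definition}

A set $x$ is \emph{closed under} $\varphi:[\mu]^{<\omega}\to[\mu]^{<\kappa}$ if $\varphi(z)\subseteq x$ for all finite $z\subseteq x$. By a theorem of Menas (see \cite[Chapter 8]{Jech}), a subset of $[\mu]^{<\kappa}$ is stationary provided that, for each such $\varphi$, it has an element closed under $\varphi$.

\section{Two Preservation Theorems}\label{sec:pres}

The first theorem is Silver's, and the second is due to Unger \cite[Lemma 2.4]{UngerTrees}. Both proofs are short, so we give them.

\begin{theorem}[First Preservation Theorem]\label{first}
Let $\kappa$ be regular, let $\tau<\kappa\leq2^\tau$, and let $\bQ$ be $\tau^+$-closed. In $V$, let $\langle B_x;\ x\in[\mu]^{<\kappa}\rangle$ be a family of sets of size less than $\kappa$. If $b:\mu\to2$ lies in an extension by $\bQ$ and $b\restr x\in B_x$ for all $x\in([\mu]^{<\kappa})^V$, then $b\in V$.
\end{theorem}

\begin{proof}
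Suppose that $p_\emptyset$ forces $\dot b$ to be a counterexample. Let $\sigma\leq\tau$ be least with $2^\sigma\geq\kappa$. Since $\kappa$ is regular, $|{}^{<\sigma}2|<\kappa$. No extension of $p_\emptyset$ decides all values of $\dot b$. So, using closure at limits, we can choose conditions $p_s$ for $s\in{}^{\leq\sigma}2$ and ordinals $\xi_s$ for $s\in{}^{<\sigma}2$, such that $p_t\leq p_s$ when $s\subseteq t$, and $p_{s^\frown i}\force\dot b(\xi_s)=i$ for $i<2$. The set $x$ of all the $\xi_s$ has size less than $\kappa$. For $s\in{}^\sigma2$, extend $p_s$ to force $\dot b\restr x=f_s$ for some $f_s\in B_x$. The functions $f_s$ are pairwise distinct, so $|B_x|\geq\kappa$, a contradiction.
\end{proof}

\begin{theorem}[Second Preservation Theorem]\label{second}
Let $\rho$ be regular and uncountable, and let $\bP\times\bP$ be $\rho$-c.c. If $b:\mu\to2$ lies in an extension by $\bP$ and $b\restr x\in V$ for all $x\in([\mu]^{<\rho})^V$, then $b\in V$.
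\end{theorem}

\begin{proof}
Suppose that $p$ forces $\dot b$ to be a counterexample. By recursion on $\alpha<\rho$, take $r_\alpha\leq p$ deciding $\dot b\restr\{\xi_\beta;\ \beta<\alpha\}$, and then take $\xi_\alpha$ and $p^0_\alpha,p^1_\alpha\leq r_\alpha$ with $p^i_\alpha\force\dot b(\xi_\alpha)=i$. If $\beta<\alpha$ and $r_\alpha\force\dot b(\xi_\beta)=i$, then $p^{1-i}_\alpha$ and $p^{1-i}_\beta$ are incompatible. So the pairs $(p^0_\alpha,p^1_\alpha)$ form an antichain of size $\rho$ in $\bP\times\bP$, a contradiction.
\end{proof}

\section{An Iteration of Cohen Forcings and Collapses}\label{sec:iteration}

Put $\kappa_0:=\omega$ and $\kappa_1:=\omega_1$. Let $\kappa_2<\kappa_3<\cdots$ be supercompact with supremum $\kappa_\omega$, and for $m\geq2$ let $L_m$ be given by Lemma \ref{laver} for $\kappa_m$. We call the ordinals in $[\kappa_1,\kappa_\omega)$ \emph{coordinates}. For a coordinate $\beta\in[\kappa_m,\kappa_{m+1})$, let $\ell(\beta):=L_{m+1}(\beta)$ if this is an ordinal $\geq\beta$, and $\ell(\beta):=\beta$ otherwise. Thus $\beta\leq\ell(\beta)<\kappa_{m+1}$.

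Each coordinate $\beta\in[\kappa_m,\kappa_{m+1})$ is assigned a \emph{degree}, a \emph{base} $e(\beta)$ and an \emph{iterand}, as follows.
$$\begin{array}{c|c|c|c}
\beta & \textrm{degree} & \textrm{base} & \textrm{iterand}\\ \hline
\textrm{limit} & m & \beta & \Coll(\kappa_m,\ell(\beta))\\
\textrm{successor} & m-1 & \kappa_{m-1} & \Coll(\kappa_{m-1},2)
\end{array}$$
The degree governs closure and supports. The base tells us in which model the iterand is computed.

\begin{definition}\label{iteration}
We define $\bR_\eta$ by recursion on $\eta\leq\kappa_\omega$. A condition is a function $p$ on a set of coordinates below $\eta$ such that:
\begin{enumerate}
\item for each $k$, fewer than $\kappa_k$ members of $\dom(p)$ have degree $k$;
\item $p(\beta)$ is a nice $\bR_{e(\beta)}$-name, forced to denote an element of the iterand at $\beta$ as computed in $V[\bR_{e(\beta)}]$.
\end{enumerate}
For $\beta\notin\dom(p)$ we read $p(\beta)$ as the empty sequence. We let $p\leq q$ if $p\restr\beta\force_{\bR_\beta}p(\beta)\supseteq q(\beta)$ for all coordinates $\beta<\eta$. Finally, $\bR:=\bR_{\kappa_\omega}$.
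\end{definition}

The poset $\bR_\eta$ is trivial for $\eta\leq\kappa_1$. For $m\geq2$, induction gives $\bR_\eta\in V_{\kappa_m}$ for all $\eta<\kappa_m$, and $\bR_{\kappa_m}$ is the union of these posets. Consequently, for every $m\geq 1$, there are fewer than $\kappa_m$ possible names at any one coordinate of degree less than $m$. (For $m=1$ the base is trivial and the iterand is countable.)

Let $G$ be an arbitrary $\bR$-generic filter over $V$, and write
$$G_\gamma:=G\cap\bR_\gamma,\qquad W_m:=V[G_{\kappa_m}].$$
As with any iteration, $\bR_\eta$ factors as $\bR_\gamma$ followed by a tail $\bR[\gamma,\eta)\in V[G_\gamma]$. The tail consists of the conditions of $\bR$ with domain contained in $[\gamma,\eta)$, where $p\leq q$ if $r\cup p\leq r\cup q$ for some $r\in G_\gamma$. Equivalently, for every $\beta$, the condition $p\restr\beta$ forces over $V[G_\gamma]$ that $p(\beta)\supseteq q(\beta)$.

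\section{The Term Forcing}\label{sec:term}

We now put a second ordering on the same conditions.

\begin{definition}
Let $I\in V$ be a set of coordinates $\geq\gamma$. In $V[G_\gamma]$, the poset $\bT_\gamma(I)$ consists of the conditions of $\bR$ with domain contained in $I$. We let $p\leq^*q$ if, for every $\beta\in I$, the trivial condition of $\bR[\gamma,\beta)$ forces $p(\beta)\supseteq q(\beta)$.
\end{definition}

The ordering is coordinatewise, so $\bT_\gamma(I\cup J)\cong\bT_\gamma(I)\times\bT_\gamma(J)$ for disjoint $I$ and $J$. We write $\bT_\gamma[\gamma,\eta)$ when $I$ is the set of all coordinates in $[\gamma,\eta)$. The case $\gamma=0$ gives posets in $V$.

\begin{lemma}\label{proj}
In $V[G_\gamma]$, the following hold:
\begin{enumerate}
\item the identity is a projection from $\bT_\gamma[\gamma,\eta)$ to $\bR[\gamma,\eta)$;
\item the posets $\bR[\gamma,\eta)$ and $\bT_\gamma(I)$ are separative.
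\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $p\leq^*q$ implies $p\leq q$. Suppose $p\leq q$. For $\beta\in\dom(p)\cup\dom(q)$, let $p'(\beta)$ be a nice $\bR_{e(\beta)}$-name which denotes $p(\beta)$ if $p(\beta)\supseteq q(\beta)$, and $q(\beta)$ otherwise. Then $p'\leq^*q$. Since $p\restr\beta$ forces $p'(\beta)=p(\beta)$, induction on $\beta$ gives $p'\restr\beta\leq p\restr\beta$. Hence $p'\leq p$.

(2) If $p\not\leq q$, there are $\beta$ and $r\leq p\restr\beta$ forcing $p(\beta)\not\supseteq q(\beta)$. Let $t$ be a nice $\bR_{e(\beta)}$-name which denotes an extension of $p(\beta)$ incomparable with $q(\beta)$ if $p(\beta)\not\supseteq q(\beta)$, and $p(\beta)$ otherwise. Replacing $p\restr\beta$ by $r$ and $p(\beta)$ by $t$ gives an extension of $p$ incompatible with $q$. If $p\not\leq^*q$, take $\beta$ such that some condition forces $p(\beta)\not\supseteq q(\beta)$, and replace only $p(\beta)$ by $t$.
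\end{proof}

In $V[G_\gamma]$, call $q\in\bT_\gamma(I)$ a \emph{union} of $X\subseteq\bT_\gamma(I)$ if, for every $\beta$, it is forced that $q(\beta)=\bigcup_{x\in X}x(\beta)$. A union of $X$ is a $\leq^*$-lower bound for $X$. Moreover, if $p\leq x$ for all $x\in X$, then $p\leq q$.

\begin{lemma}\label{union}
For all $\eta\leq\kappa_\omega$ and $k\geq1$, the following hold:
\begin{enumerate}
\item if $\gamma<\eta$, and $I\subseteq[\gamma,\eta)$ consists of coordinates of degree $\geq k$ and base $\geq\gamma$, then in $V[G_\gamma]$ every directed $X\subseteq\bT_\gamma(I)$ of size less than $\kappa_k$ has a union;
\item $(V,V[G_\eta])$ has $\kappa_k$-covering.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\eta$, for all $k$ and all generic filters at once. The case $\eta\leq\kappa_1$ is trivial.

(1) By the induction hypothesis, $X$ is contained in a set $Y\subseteq\bT_\gamma(I)$ of size less than $\kappa_k$ in $V$. Let $\dot X$ be an $\bR_\gamma$-name for $X$. In $V$, define $q$ on $\bigcup_{y\in Y}\dom(y)$ by letting $q(\beta)$ be a nice $\bR_{e(\beta)}$-name which denotes $\bigcup\{x(\beta);\ x\in\dot X\}$ if this belongs to the iterand, and the empty sequence otherwise. Such a name exists because $e(\beta)\geq\gamma$. The domain of $q$ is allowed because all degrees in $I$ are at least $k$.

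Let $\beta\in I$ have degree $i$. In any $\bR_{e(\beta)}$-extension of $V$ by a filter containing $G_\gamma$, the values $x(\beta)$ for $x\in X$ form a chain of fewer than $\kappa_i$ sequences, each shorter than $\kappa_i$. By the induction hypothesis $\kappa_i$ is regular there, so the union of the chain belongs to the iterand. Thus $q$ is a union of $X$.

(2) Write $\bT_0[0,\eta)=\bP\times\bQ$, where $\bP$ uses the coordinates of degree less than $k$ and $\bQ$ uses the others. By (1), $\bQ$ is $\kappa_k$-closed. Conditions in $\bP$ have size less than $\kappa_{k-1}$, with fewer than $\kappa_k$ possible values at each coordinate. As $\kappa_k$ is inaccessible or $k=1$, Lemma \ref{cc} with $M=V$ shows that $\bP$ is $\kappa_k$-c.c. By Easton's Lemma, extensions by $\bP\times\bQ$ have $\kappa_k$-covering. By Lemma \ref{proj}, $V[G_\eta]$ is contained in such an extension.
\end{proof}

For a set of ordinals $I\in W_m$, we write
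$$\bA_m(I):=\Add(\kappa_m,I)^{W_m}.$$

\begin{lemma}\label{cohen}
For every $m<\omega$, the following hold:
\begin{enumerate}
\item if $\gamma\geq\kappa_m$, and $I\in V$ is a set of successor coordinates $\geq\gamma$ of degree $m$, then $\bT_\gamma(I)\cong\bA_m(I)$;
\item if $M\supseteq W_m$, $\kappa_m$ is a cardinal in $M$ and $(V,M)$ has $\kappa_{m+1}$-covering, then every $\bA_m(I)$ and its square are $\kappa_{m+1}$-c.c.\ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These coordinates have base $\kappa_m$, so we can evaluate their names by $G_{\kappa_m}$. Evaluation preserves and reflects the ordering. It is onto, because each subset of $I$ of size less than $\kappa_m$ in $W_m$ is contained in such a set from $V$.

(2) Either $m=0$ or $\kappa_{m+1}$ is inaccessible in $W_m$, since $|\bR_{\kappa_m}|<\kappa_{m+1}$. So Lemma \ref{cc} applies with ground model $W_m$. The square of $\bA_m(I)$ is again of the form $\bA_m(J)$.
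\end{proof}

\section{Expanding the Model}\label{sec:expand}

Fix $m\geq1$ and let $I_m$ be the set of successor ordinals in $[\kappa_m,\kappa_{m+1})$. In $W_m$ we have
$$\bT_{\kappa_m}[\kappa_m,\kappa_\omega)=\bP_m\times\bU_m,$$
where $\bP_m$ uses the coordinates in $I_m$ and $\bU_m$ uses all the other coordinates $\geq\kappa_m$. By Lemma \ref{cohen}, we may identify $\bP_m$ with $\bA_{m-1}(I_m)$, and it is $\kappa_m$-c.c.\ in $W_m$. Every coordinate of $\bU_m$ has degree $\geq m$ and base $\geq\kappa_m$. So in $W_m$, directed subsets of $\bU_m$ of size less than $\kappa_m$ have unions, and in particular $\bU_m$ is $\kappa_m$-directed closed.

\begin{definition}
We let $g_m:=G\cap\bP_m$. In $V[G]$, we let $\bS_m$ be the set $G\cap\bU_m$ with the ordering $\leq^*$ of $\bU_m$.
\end{definition}

\begin{lemma}\label{expand}
For every $m\geq1$, the following hold:
\begin{enumerate}
\item if $u$ is $\bS_m$-generic over $V[G]$, then $g_m\times u$ is $\bP_m\times\bU_m$-generic over $W_m$, and $V[G][u]=W_m[g_m\times u]$;
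\item in an extension of $V[G]$ by $\bS_m\times\bA_m(I)$, for any $I$, every sequence of fewer than $\kappa_m$ ordinals lies in $W_m[g_m]$, and hence in $W_{m+1}$;
\item $\bS_{m+1}$ is $\kappa_m$-closed in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in\bP_m$ and $v\in\bU_m$, the condition $a\cup v$ is the greatest lower bound of $a$ and $v$ in $\bR$. So it belongs to $G$ exactly when both $a$ and $v$ do, and the quotient for the projection of Lemma \ref{proj} is $g_m\times\bS_m$. If $p\in G$ extends $a,a'\in g_m$, then $p\restr I_m\in g_m$ is $\leq^*$ both of them, because the names at these coordinates are already evaluated in $W_m$. Hence $g_m$ is directed, and $g_m\times u$ is generic for the quotient.

(2) By (1), this is an extension of $W_m$ by the product of the $\kappa_m$-c.c.\ poset $\bP_m$ and the $\kappa_m$-closed poset $\bU_m\times\bA_m(I)$. Apply Easton's Lemma.

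(3) Let $X\in V[G]$ be the range of a decreasing sequence in $\bS_{m+1}$ of length less than $\kappa_m$. By (2) we have $X\in W_{m+1}$, so $X$ has a union $q\in\bU_{m+1}$. Some $p\in G\cap\bR[\kappa_{m+1},\kappa_\omega)$ forces over $W_{m+1}$ that $X$ is contained in the generic filter. By separativity, $p\leq x$ for all $x\in X$, and so $p\leq q$. Thus $q\in G$, and $q$ is a lower bound for $X$ in $\bS_{m+1}$.
\end{proof}

\begin{coroll}\label{cardinals}
In $V[G]$, we have $\kappa_m=\aleph_m$ and $2^{\aleph_m}=\aleph_{m+2}$ for all $m<\omega$.
\end{coroll}

\begin{proof}
Each $\kappa_m$ remains regular by Lemma \ref{union}. For $m\geq1$, each limit coordinate $\beta\in[\kappa_m,\kappa_{m+1})$ adds a map from $\kappa_m$ onto $\ell(\beta)\geq\beta$. Hence $\kappa_m=\aleph_m$. The filter $g_{m+1}$ adds $\kappa_{m+2}$ subsets of $\kappa_m$. Conversely, all subsets of $\kappa_m$ lie in $W_{m+2}$ by Lemma \ref{expand}(2). The poset $\bR_{\kappa_{m+2}}$ has size $\kappa_{m+2}$, and it is $\kappa_{m+2}$-c.c.\ by the proof of Lemma \ref{union}(2), since all its coordinates have degree less than $m+2$. Counting nice names gives $2^{\kappa_m}\leq\kappa_{m+2}$.
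\end{proof}

\section{The Final Theorem}\label{sec:final}

\begin{theorem}\label{main}
In $V[G]$, the principle $(\aleph_n,\mu)$-\ITP{} holds for all $n\geq2$ and all $\mu\geq\aleph_n$. Hence this statement is consistent with {\rm ZFC}, provided that the existence of infinitely many supercompact cardinals is.
\end{theorem}

\begin{proof}
Fix $n\geq2$ and put
$$\tau:=\kappa_{n-2},\qquad\delta:=\kappa_{n-1},\qquad\kappa:=\kappa_n.$$
We drop the index $n$ from $W_n$, $I_n$, $\bP_n$, $\bU_n$, $\bS_n$ and $g_n$. In $V[G]$, let $F$ be a $(\kappa,\mu)$-tree and let $D$ be a level sequence for $F$.

In $V$, choose a cardinal $\lambda\geq\mu$ with $\bR\in H_{\lambda^+}$ and $\lambda^\kappa=\lambda$. By Lemma \ref{laver}, there is $j:V\to N$ with critical point $\kappa$ such that
$$j(\kappa)>\lambda,\qquad{}^\lambda N\subseteq N,\qquad j(\ell)(\kappa)=\lambda.$$
For $\gamma\leq\kappa$, the model $N[G_\gamma]$ is closed under $\lambda$-sequences in $V[G_\gamma]$. The first $\kappa$ stages of $j(\bR)$ form $\bR_\kappa$. Applying Lemmas \ref{union} and \ref{cohen} to $j(\bR)$ in $N$, we see that the term forcing for the coordinates in $[\kappa,j(\kappa))$, as defined in $N[G_\kappa]$, is a product $\bC\times\bQ$ of the following form.
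\begin{itemize}
\item The successor coordinates give $\bC=\bA_{n-2}(J)$, where $J$ is the set of successor ordinals in $[\kappa,j(\kappa))$.
\item The limit coordinates give $\bQ$, which is $\delta$-closed in $N[G_\kappa]$ and hence in $W$. Separating the coordinate $\kappa$ from the others, we have $\bQ=\Coll(\delta,\lambda)^W\times\bQ_1$.
\end{itemize}
Put $\bP':=\bA_{n-1}(j(I)\setminus j[I])$. Let $g'\times(u\times h)\times c$ be generic over $V[G]$ for $\bP'\times(\bS\times\bQ)\times\bC$, and let
$$M_0:=V[G],\quad M_1:=M_0[g'],\quad M_2:=M_1[u\times h],\quad M_3:=M_2[c].$$
In Part 1 we lift $j$, in Part 2 we use it to find a cofinal branch in $M_3$, and in Part 3 we show that this branch lies in $M_0$ and is ineffable.

\subsection*{Part 1}

By Lemma \ref{expand}(1) and the product lemma, $g\times g'\times u\times h\times c$ is generic over $W$ for $\bP\times\bP'\times\bU\times\bQ\times\bC$. Write $h=h_0\times h_1$, where $h_0$ is the filter on $\Coll(\delta,\lambda)^W$. In $W$, we have $\lambda^{<\delta}=\lambda$, and $\bU$ is separative, $\delta$-closed and of size at most $\lambda$. By Lemma \ref{absorb}, there is a $\Coll(\delta,\lambda)^W$-generic filter $h_0^*$ over $W$ with
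$$W[h_0^*]=W[u\times h_0].$$
Then $c\times h_0^*\times h_1$ is $\bC\times\bQ$-generic over $W$, and $g\times g'$ is generic over $W[c\times h_0^*\times h_1]$.

By Lemma \ref{proj} in $N$, the filters $G_\kappa$ and $c\times h_0^*\times h_1$ generate a $j(\bR_\kappa)$-generic filter $H\supseteq G_\kappa$ over $N$. As $j$ fixes $\bR_\kappa$ pointwise, it lifts to
$$j:W\to N[H].$$
The generic object that $H$ adds at the coordinate $\kappa$ is $h_0^*$. A nice $\Coll(\delta,\lambda)$-name for $u$ in $W$ has size at most $\lambda$, so it belongs to $N[G_\kappa]$. Therefore $u\in N[H]$.

We have $j(\bP)=\bA_{n-1}(j(I))$, and $j$ acts on a condition of $\bP$ by moving its coordinates from $I$ to $j[I]$. So $g^*:=j[g]\times g'$ is $j(\bP)$-generic over $N[H]$. Next, $j\restr\bR\in N$, so $j[u]\in N[H]$. This is a directed subset of $j(\bU)$ of size at most $\lambda<j(\kappa)$, and $j(\bU)$ is $j(\kappa)$-directed closed in $N[H]$. Let $u^*$ be a $j(\bU)$-generic filter over $M_3$ that contains a lower bound for $j[u]$. Then $j$ lifts to
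$$j:W[g\times u]\to N[H][g^*\times u^*].$$
The domain of this embedding contains $V[G]$. Its restriction to $W[g]$ maps into $N[H][g^*]$, which is contained in $M_3$.

\subsection*{Part 2}

Let $a:=j[\mu]$. This set belongs to $N$ and has size less than $j(\kappa)$ there, so it is in the domain of $j(D)$. Put $f^*:=j(D)(a)$ and define $b:\mu\to2$ by
$$b(\xi):=f^*(j(\xi)).$$
By Lemma \ref{expand}(2), $F$ is contained in the set $Z\in W[g]$ of all partial functions from $\mu$ to $2$ of size less than $\kappa$ in $W[g]$. So $f^*\in j(Z)\in N[H][g^*]$, and therefore $b\in M_3$.

Let $x\in([\mu]^{<\kappa})^{M_0}$. Both $x$ and $\lev_x$ have size less than the critical point, so $j(x)=j[x]\subseteq a$ and $j(\lev_x)=j[\lev_x]$. By elementarity $f^*\restr j(x)\in j(\lev_x)$. Hence $f^*\restr j(x)=j(f)$ for some $f\in\lev_x$, which means that $b\restr x=f$. We have shown that
\begin{equation}\label{branch}
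b\restr x\in\lev_x\quad\textrm{for all }x\in([\mu]^{<\kappa})^{M_0}.
\end{equation}

\subsection*{Part 3}

We first check the properties of the three forcings that lead from $M_0$ to $M_3$.
\begin{enumerate}
\item[(i)] \emph{$\bP'\times\bP'$ is $\kappa$-c.c.\ in $M_0$.} This follows from Lemmas \ref{union}(2) and \ref{cohen}(2).
\item[(ii)] \emph{$\bS\times\bQ$ is $\delta$-closed in $M_1$.} Indeed, $\bS$ is $\delta$-closed in $M_0$ by Lemma \ref{expand}(3), and $\bQ$ is $\delta$-closed in $W$. By Lemma \ref{expand}(2) with $m=n-1$, every sequence of fewer than $\delta$ ordinals in $M_1$ lies in $W$.
\item[(iii)] \emph{$\bC\times\bC$ is $\delta$-c.c.\ in $M_2$.} By (ii) and its proof, every sequence of fewer than $\delta$ ordinals in $M_2$ lies in $W$. So $\tau$ is a cardinal in $M_2$ and $(V,M_2)$ has $\delta$-covering. Apply Lemma \ref{cohen}(2).
\end{enumerate}

Every $x\in([\mu]^{<\delta})^{M_2}$ lies in $M_0$, so $b\restr x\in M_2$ by (\ref{branch}). By (iii) and the Second Preservation Theorem with $\rho=\delta$, we get $b\in M_2$.

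By (i), $\kappa$ is regular in $M_1$, and each $x\in([\mu]^{<\kappa})^{M_1}$ is contained in some $y\in([\mu]^{<\kappa})^{M_0}$. Working in $M_1$, choose such a $y$ for each $x$ and put $B_x:=\{f\restr x;\ f\in\lev_y\}$. Then $|B_x|<\kappa$, and $b\restr x\in B_x$ by (\ref{branch}). Moreover $2^\tau\geq\kappa$ in $M_1$, by Corollary \ref{cardinals}. By (ii) and the First Preservation Theorem, we get $b\in M_1$.

By (i), (\ref{branch}) and the Second Preservation Theorem with $\rho=\kappa$, we get $b\in M_0$. So $b$ is a cofinal branch of $F$ in $V[G]$.

In $V[G]$, let $E:=\{x\in[\mu]^{<\kappa};\ b\restr x=D(x)\}$. For $\xi<\mu$ we have $j(b)(j(\xi))=b(\xi)=f^*(j(\xi))$. Thus $j(b)\restr a=j(D)(a)$, that is, $a\in j(E)$. Let $\varphi:[\mu]^{<\omega}\to[\mu]^{<\kappa}$ be in $V[G]$. Each finite subset of $a$ is $j(z)$ for a finite $z\subseteq\mu$, and $j(\varphi)(j(z))=j[\varphi(z)]\subseteq a$. So $a$ is closed under $j(\varphi)$. By elementarity, some element of $E$ is closed under $\varphi$. Hence $E$ is stationary in $V[G]$, and $b$ is an ineffable branch for $D$.
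\end{proof}

\end{document}
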